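\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\Falg}{F_{S\text{-}alg}}
\newcommand{\Der}{\mathbf{Der}}
\newcommand{\EL}{\widehat{EL}(n)}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Noncommutative targets and the generalized Hopkins--Miller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

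\begin{abstract}
We prove three results on $A_\infty$-maps out of a completed Johnson--Wilson
or Lubin--Tate theory $A$ of height $n$. First, if the residue field is
algebraic over $\Fp$, then every homotopy multiplicative map from $A$ to an
arbitrary $K(n)$-local $S$-algebra lifts, uniquely up to homotopy, and we
compute all homotopy groups of the mapping space. Second, for a general
perfect residue field, lifts are always unique exactly in transcendence degree
$0$, and always exist exactly in transcendence degree at most $1$. Third, a
multiplicative map from $A$ to any $S$-algebra has a contractible space of
lifts if and only if the target is $K(n)$-local and the map is central up to
homotopy. This determines all $S$-algebras that satisfy the generalized
Hopkins--Miller theorem and settles a question of Lazarev.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to find the exact range of validity of the
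generalized Hopkins--Miller theorem. Let $A$ be either the completed
Johnson--Wilson theory $\EL$ with finite residue field $k=L$, or a Lubin--Tate
theory $E(k,\Gamma)$ of height $n\geq1$ over a perfect field $k$ of
characteristic $p$. For an $S$-algebra $R$ there is a comparison map
\begin{equation}\label{comp}
c\colon \pi_0\Falg(A,R)\longrightarrow \Mult(A,R)
\end{equation}
from the components of the space of $S$-algebra maps to the set of homotopy
classes of maps that are unital and multiplicative up to homotopy. In the
terminology of Lazarev \cite{Laz}, \emph{the generalized Hopkins--Miller
theorem holds for $R$} if $c$ is bijective and all components of $\Falg(A,R)$
are contractible.

Hopkins and Miller proved this when $R$ is again a Lubin--Tate theory
\cite{Rez}, and Goerss and Hopkins proved the $E_\infty$ analogue \cite{GH}.
For $A=\EL$, Lazarev treated the strongly $KL(n)$-complete $MU$-algebras, which
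are built from Morava $K$-theory by singular extensions and inverse limits
\cite[Theorem 5.11]{Laz}. He suggested that the theorem might hold for every
$KL(n)$-local $MU$-algebra \cite[Remark 5.12]{Laz}. The closest later work that
we know is by Ramzi \cite{Ram}. He shows that \eqref{comp} is bijective for all
targets if the source is a separable algebra. Lubin--Tate theories are not
separable, but he proves that they are ind-separable, and in this way obtains
the Hopkins--Miller theorem for \emph{homotopy commutative} $K(n)$-local
targets. The recent rigidity theorem of Li \cite{Li} for graded \'etale
extensions also assumes commutativity, of the coefficient rings. Our results go
in three directions.

First, we remove every hypothesis on the target other than locality. If $k$ is
algebraic over $\Fp$, in particular if $A=\EL$, then \eqref{comp} is a bijection
for \emph{every} $K(n)$-local $S$-algebra $R$, and there is a product formula
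for the higher homotopy groups of each component (Theorem \ref{algebraic}).
Taking for $R$ an endomorphism spectrum, we find that every $K(n)$-local
homotopy $A$-module comes from a unique strict one.

Second, we show that the restriction on $k$ is necessary. Let $d$ be the
transcendence degree of $k$ over $\Fp$. The map \eqref{comp} is injective for
all $K(n)$-local $R$ if and only if $d=0$, and it is surjective for all such $R$
if and only if $d\leq1$ (Theorem \ref{trich}). The field $k$ makes no such
difference when the target is homotopy commutative.

Third, we allow $R$ to be any $S$-algebra at all. Our main result, Theorem
\ref{main}, says that $f\in\Mult(A,R)$ has a contractible space of lifts if and
only if $R$ is $K(n)$-local and $f$ is central up to homotopy. It also shows
that centrality can be tested on the coefficient ring of $R$. This answers
Lazarev's question completely. The statement about $\pi_0$ is true for all
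$K(n)$-local $MU$-algebras. The statement about higher homotopy groups is true
when $R_*$ is graded commutative, and more precisely exactly when every
multiplicative map sends $MU_*A$ into the centre of $R_*$ (Corollary \ref{MU}).
It is false for the $2\times2$ matrices over $\EL$ (Proposition \ref{matrix}).

The obstruction theory we use is Bousfield's \cite{Bou}, applied as in
\cite{Rez,JN}. The usual arguments show that the obstruction groups vanish
because the cooperations are \'etale and the coefficients are symmetric. For a
noncommutative target the coefficients are an arbitrary bimodule, and what
matters is the projective dimension of the fibre of $A\wedge A\to A$. We show
that $K(n)$-locally this dimension is $d$. For $d=0$ this says that $A$ is
quasi-free in the sense of Cuntz and Quillen \cite{CQ}. The counterexamples for
$d>0$ use a form of the ghost lemma \cite{Chr}. The necessity of
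$K(n)$-locality comes from a calculation modelled on that of Ausoni and Richter
for $THH(E(n))$ \cite{AR}, combined with a theorem of Dell'Ambrogio and Stanley
\cite{DS}.

We work with $\infty$-categories as in \cite{HA}. Thus $S$-algebra means
$A_\infty$-ring spectrum, commutative $S$-algebra means $E_\infty$-ring
spectrum, and modules are strict unless they are called homotopy modules. A
\emph{ring spectrum} is a monoid in the homotopy category. We write $R_*$ for
$\pi_*R$. For $f\in\Mult(A,R)$ we write $\Falg(A,R)_f$ for the union of the
components lying over $f$, and call it the \emph{space of lifts} of $f$. The
prime $p$ is arbitrary.

\section{Lifting multiplicative maps}

In this section $\C$ is the category of spectra or one of its Bousfield
localizations, and $A$ and $R$ are arbitrary algebras in $\C$. Smash products
and wedges are formed in $\C$. The objects $\Falg(A,R)$ and $\Mult(A,R)$ are the
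same whether computed in $\C$ or in spectra.

\begin{defi}
For a homotopy $A$-bimodule $M$, let $D^s(A,M)$ be the cohomology of the
truncated Hochschild complex
\[
[A,M]\to[A^{\wedge2},M]\to[A^{\wedge3},M]\to\cdots,
\]
where $[A^{\wedge(s+1)},M]$ is placed in degree $s$. Thus $D^0(A,M)$ is the
group of derivations up to homotopy, called primitive operations in \cite{Laz}.
\end{defi}

Let $\Omega_A$ be the fibre of the multiplication $A\wedge A\to A$. A bimodule
is \emph{induced} if it has the form $A\wedge X\wedge A$. Homotopy bimodule maps
from it to $M$ correspond to elements of $[X,M]$. By a \emph{split resolution}
of $\Omega_A$ we mean a complex $\cdots\to P_1\to P_0\to\Omega_A\to0$ of
homotopy bimodules which is contractible as a complex in the homotopy category
of $\C$, and in which each $P_s$ is a retract of an induced bimodule. The bar
resolution $P_s=A^{\wedge(s+3)}$ is an example. By the usual comparison argument
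any two split resolutions are chain homotopy equivalent. So for each of them
\begin{equation}\label{res}
D^s(A,M)\cong H^s\Hom(P_\bullet,M),
\end{equation}
where $\Hom$ denotes maps of homotopy bimodules.

The next statement is a case of Bousfield's obstruction theory \cite{Bou}. We
include a proof because the identification of the obstruction groups has to be
made without any commutativity.

\begin{prop}\label{obstr}
Let $f\in\Mult(A,R)$, and regard $R$ as a homotopy $A$-bimodule through $f$.
\begin{enumerate}
\item[(i)] If $D^{t+1}(A,\Sigma^{-t}R)=0$ for all $t\geq1$, then $f$ lifts to
an algebra map.
\item[(ii)] If $D^s(A,\Sigma^{-t}R)=0$ for all $s,t\geq1$, then
$\Falg(A,R)_f$ is nonempty and connected, and its $t$th homotopy group is
$D^0(A,\Sigma^{-t}R)$ for $t\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $TX=\bigvee_{j\geq0}X^{\wedge j}$ be the free algebra on $X$, and put
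$U_s=T^{s+1}A$. The augmented simplicial algebra $U_\bullet\to A$ is split on
underlying spectra and has realization $A$. Since $U_s$ is free, for any algebra
$R'$ the space $\Falg(U_s,R')\simeq\Map(T^sA,R')$ is an infinite loop space, and
its set of components is $\Mult(U_s,R')$. Let $Y^s$ be the component of
$\Falg(U_s,R)$ determined by the composite $U_s\to A\to R$. The $Y^s$ form a
cosimplicial space with connected simple terms, and
$\Tot Y^\bullet\simeq\Falg(A,R)_f$.

Fix $t\geq1$ and put $M=\Sigma^{-t}R$. As a ring spectrum, the function algebra
$F(S^t_+,R)$ is the square-zero extension $R\vee M$. As $Y^s$ is simple,
$\pi_tY^s$ is the set of free homotopy classes of maps $S^t\to Y^s$. This is the
set of elements of $\Mult(U_s,R\vee M)$ lying over the given map $U_s\to R$.
Hence $\pi_tY^\bullet\cong D^0(U_\bullet,M)$ as cosimplicial groups.

Following Barr and Beck \cite{BB}, consider the double complex
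$[U_s^{\wedge(q+1)},M]$ with $s,q\geq0$. For fixed $q$, the splitting of
$U_\bullet\to A$ shows that its cohomology is $[A^{\wedge(q+1)},M]$, in degree
$s=0$. For fixed $s$ its cohomology is $D^0(U_s,M)$, in degree $q=0$. This
follows from \eqref{res}, because $\Omega_{TX}\simeq TX\wedge X\wedge TX$ is
induced. Therefore
\[
H^s(\pi_tY^\bullet)\cong D^s(A,\Sigma^{-t}R).
\]

Now filter $Y^\bullet$ by its termwise Postnikov sections
$\tau_{\leq t}Y^\bullet$. Since the terms are simple,
$\tau_{\leq t}Y^\bullet$ is the fibre of a map of cosimplicial spaces
$\tau_{\leq t-1}Y^\bullet\to K(\pi_tY^\bullet,t+1)$; see \cite[\S7.2.2]{HTT}. So
the obstruction to lifting a point along
\[
\Tot\tau_{\leq t}Y^\bullet\to\Tot\tau_{\leq t-1}Y^\bullet
\]
lies in $D^{t+1}(A,\Sigma^{-t}R)$. When it vanishes, the fibre over that point
is $\Tot K(\pi_tY^\bullet,t)$, whose $j$th homotopy group is
$D^{t-j}(A,\Sigma^{-t}R)$ for $0\leq j\leq t$ and zero for $j>t$. The tower
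starts with a point and has limit $\Tot Y^\bullet$. In case (i) all the fibres
are nonempty. In case (ii) the fibre at stage $t$ is
$K(D^0(A,\Sigma^{-t}R),t)$. Both assertions follow.
\end{proof}

For a converse we need singular extensions; see \cite[\S2]{Laz} and
\cite[Theorem 7.3.5.1]{HA}. For an $A$-bimodule $M$, the space of algebra
sections of $A\vee M\to A$ is equivalent to the space of bimodule maps
$\Omega_A\to M$. Write $\sigma_\xi$ for the section corresponding to $\xi$. Its
component $A\to M$ is the composite of $\xi$ with the universal derivation
$A\to\Omega_A$. Let $A_\xi$ be the pullback of $\sigma_\xi$ and $\sigma_0$. The
projection $A_\xi\to A$ has an algebra section if and only if $\xi$ is null.

\begin{lem}\label{ghost}
Let $\xi\colon\Omega_A\to M$ be a bimodule map which is not null.
\begin{enumerate}
\item[(i)] If $\xi$ is null as a map of spectra, then \eqref{comp} is not
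injective for $R=A\vee M$.
\item[(ii)] If $\xi$ is a composite of two bimodule maps, each null as a map of
spectra, then \eqref{comp} is not surjective for $R=A_\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sections $\sigma_\xi$ and $\sigma_0$ are homotopic as maps of spectra.
They lie in different components of the fibre over the identity of
$\Falg(A,A\vee M)\to\Falg(A,A)$. This map has a section passing through
$\sigma_0$, so it is onto on fundamental groups based at $\sigma_0$. Hence
$\sigma_\xi$ and $\sigma_0$ lie in different components of the total space.

(ii) Put $Z=S\vee(A\wedge A)$ and define $Z\to TA$ as follows. On $S$ it is the
difference between the unit of $TA$ and $S\to A\to TA$. On $A\wedge A$ it is the
difference between the inclusion of the words of length two and
$A\wedge A\to A\to TA$. Let $G$ be the pushout of algebras
$TA\leftarrow TZ\to S$, where the second map sends $Z$ to zero. An algebra map
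out of $G$ is a map out of $A$ together with homotopies making it unital and
multiplicative. In particular the identity of $A$ extends to an algebra map
$\phi\colon G\to A$.

For a bimodule $N$, let $\mathcal D(N)$ be the pointed space of lifts of $\phi$
to an algebra map $G\to A\vee N$. The pushout gives an exact sequence, natural
in $N$,
\[
[\Sigma Z,N]\to\pi_0\mathcal D(N)\to[A,N].
\]
Write $\xi=\xi''\xi'$ with $\xi'\colon\Omega_A\to N$ and $\xi''\colon N\to M$
both null on spectra. The class of $\sigma_{\xi'}\phi$ maps to zero in $[A,N]$,
so it comes from $[\Sigma Z,N]$. It is therefore killed by $\xi''$. Thus
$\sigma_\xi\phi\simeq\sigma_0\phi$ over $A$, and $\phi$ lifts to $G\to A_\xi$.

Restricting this lift to $A$ gives $s\in\Mult(A,A_\xi)$, a homotopy section of
the projection. If $s$ came from an algebra map, then the composite of that map
with the projection would be an algebra automorphism of $A$. The projection
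would then have an algebra section, and $\xi$ would be null.
\end{proof}

\begin{cor}\label{quasifree}
For an algebra $A$ in $\C$, the map \eqref{comp} is bijective for all algebras
$R$ in $\C$ if and only if $\Omega_A$ is a retract of an induced bimodule.
\end{cor}

\begin{proof}
Sufficiency follows from \eqref{res} and Proposition \ref{obstr}(ii).
Conversely, the action $A\wedge\Omega_A\wedge A\to\Omega_A$ is split on spectra,
so the map $\xi$ from $\Omega_A$ to its cofibre is null on spectra. By Lemma
\ref{ghost}(i), $\xi$ is null as a bimodule map. So the action has a bimodule
section.
\end{proof}

For separable $A$ the bijection is due to Ramzi \cite{Ram}.

\section{Resolving the diagonal bimodule}

From now on $A$ is one of the following:
\begin{enumerate}
\item[(a)] $\EL$ for a finite field $L$, in which case we put $k=L$ and $w=v_n$;
\item[(b)] $E(k,\Gamma)$ for a formal group $\Gamma$ of height $n$ over a
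perfect field $k$, in which case $w$ is a unit of degree $2$.
\end{enumerate}
In both cases $A$ is a $K(n)$-local, Landweber exact, commutative $S$-algebra.
See \cite{GH} for (b), and \cite{BR} with \cite[Theorem 7.5.0.6]{HA} for (a).
In case (a) the underlying $S$-algebra is the one constructed by Lazarev, by
\cite[Corollary 5.13]{Laz}. With a $p$-typical orientation we have
\[
A_*=W(k)[w^{\pm1}][[v_1,\ldots,v_{n-1}]],
\]
the completion being taken degreewise. Put $v_0=p$ and
$I_h=(v_0,\ldots,v_{h-1})$. Then $I_n$ is the unique maximal homogeneous ideal,
and its quotient is the graded field $\kappa=k[w^{\pm1}]$. The rings $A_*/I_h$
are Noetherian and regular, even when the grading is forgotten. This is clear in
case (b), and case (a) follows by faithfully flat descent after adjoining a
$(p^n-1)$st root of $v_n$. We denote by $d\leq\infty$ the transcendence degree
of $k$ over $\Fp$.

We first record a standard description of the cooperations; compare
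\cite[Chapter 6]{Rav} and \cite{AR}.

\begin{lem}\label{coop}
Let $1\leq h\leq n$, and put $P=\Fp[v_h^{\pm1}]$ and $H_*=v_h^{-1}A_*/I_h$. Let
$C_*$ be an evenly graded commutative $BP_*$-algebra in which $I_h=0$ and $v_h$
is a unit. Then $C_*\otimes_{BP_*}BP_*A$ is the union of a sequence of finite
free \'etale extensions, starting from $C_*\otimes_PH_*$.
\end{lem}

\begin{proof}
By Landweber exactness, the ring in question is the quotient of
$(C_*\otimes A_*)[t_1,t_2,\ldots]$ by the relations $\eta_R(v_j)=1\otimes v_j$.
Modulo $p$ we have
$\sum^Ft_a\eta_R(v_b)^{p^a}=\sum^Fv_at_b^{p^a}$ \cite[4.3.1]{Rav}. Comparing
terms degree by degree gives, modulo $I_h$, that $\eta_R(v_j)=v_j$ for $j\leq h$
and
\[
\eta_R(v_{h+i})=v_ht_i^{p^h}-v_h^{p^i}t_i+c_i,\qquad
c_i\in BP_*[t_1,\ldots,t_{i-1}].
\]
The relations with $j\leq h$ turn $C_*\otimes A_*$ into $C_*\otimes_PH_*$. The
relation with $j=h+i$ makes $t_i$ a root of a monic polynomial whose derivative
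is a unit.
\end{proof}

For the rest of this section $\C$ is the $K(n)$-local category. For an
$A$-module $N$ put
\[
\ov N=\pi_*\bigl(N/(v_0,\ldots,v_{n-1})\bigr).
\]
We use the standard fact that a module $N$ over $A$ or over $MU_{(p)}$ is
$K(n)$-acyclic if and only if $v_n^{-1}N/(v_0,\ldots,v_{n-1})$ is contractible;
see \cite{HS} for this circle of ideas. In particular, a map of $K(n)$-local
$A$-modules is an equivalence as soon as it induces an isomorphism on
$\ov{(-)}$.

Let $B=L_{K(n)}(A\wedge A)$. Bimodules in $\C$ are the same as $K(n)$-local
$B$-modules, and we regard them as $A$-modules by the left action. The ring
$A_*A$ is flat over $A_*$, the ring $B_*$ is its $I_n$-adic completion, and
$\ov B=A_*A/I_n$. Write $\Omega$ for the fibre of the multiplication
$\mu\colon B\to A$. As $\mu$ is split on left modules, $\ov\Omega$ is the kernel
of $\ov B\to\kappa$.

\begin{prop}\label{dim}
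The $\ov B$-module $\ov\Omega$ has the following properties.
\begin{enumerate}
\item[(i)] If $d=0$, there are orthogonal idempotents
$\bar e_1,\bar e_2,\ldots$ of degree zero in $\ov B$ with
$\ov\Omega=\bigoplus_j\bar e_j\ov B$.
\item[(ii)] $\Tor_q^{\ov B}(\kappa,\ov\Omega)=0$ for all $q\geq0$.
\item[(iii)] The projective dimension of $\ov\Omega$ is $d$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{coop} with $h=n$ and $C_*=\kappa$. The ring
$\kappa\otimes_P\kappa$ equals $(k\otimes_{\Fp}k)[w^{\pm1}]$ in case (a). In
case (b) it is obtained from that ring by adjoining a $(p^n-1)$st root of a
unit. So $\ov B$ is a countable union of finite \'etale graded algebras over
$(k\otimes_{\Fp}k)[w^{\pm1}]$.

Suppose $d=0$. Then $\ov B$ is countable and is a filtered colimit of finite
\'etale graded $\kappa$-algebras. The kernel of an augmentation of such an
algebra is generated by an idempotent of degree zero. So $\ov\Omega$ is
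generated by a sequence of idempotents $g_1,g_2,\ldots$, and we take
$\bar e_j=g_j\prod_{i<j}(1-g_i)$. This proves (i), and (ii) and (iii) follow
from it.

Suppose $d>0$. We are then in case (b) and may work in degree zero. Put
$\Lambda=\ov B_0$. It is ind-\'etale over the perfect ring $k\otimes_{\Fp}k$, so
it is perfect. Perfect $\Fp$-algebras are Tor-independent over a perfect base
\cite[Lemma 3.16]{BS}. Therefore
\begin{equation}\label{tor}
\Tor_q^\Lambda(k,k)=0\qquad(q>0),
\end{equation}
which gives (ii). For (iii) we must show that $k$ has projective dimension $d+1$
over $\Lambda$.

Let $a_1,\ldots,a_r\in k$ be algebraically independent, with $r\geq1$. The ring
$\Lambda$ is flat over $\Fp[a_1,\ldots,a_r]^{\otimes2}$. Hence the Koszul
complex on the elements $a_i\otimes1-1\otimes a_i$ resolves the quotient $N$ of
$\Lambda$ by these elements. They map to zero in $k$, so
$\Tor_r^\Lambda(k,N)\cong k$.

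Assume that $k$ has projective dimension at most $r$, and localize at the kernel
of $\Lambda\to k$. Projective modules over a local ring are free, so we get a
free resolution $0\to F_r\to F_{r-1}\to\cdots\to F_0$ of $k$. By \eqref{tor},
the map $F_r\to F_{r-1}$ is injective modulo the maximal ideal. Its restriction
to each finitely generated free summand of $F_r$ is therefore split injective.
So it stays injective after tensoring with $N$, contradicting
$\Tor_r^\Lambda(k,N)\neq0$. This proves the lower bound, also when $d=\infty$.

For the upper bound let $a_1,\ldots,a_d$ be a finite transcendence basis, and
let $k_0\subseteq k$ be the perfect closure of $\Fp(a_1,\ldots,a_d)$. The ring
$\Lambda'=\Lambda\otimes_{k_0\otimes k_0}k_0$ is the colimit over $j$ of the
quotients of $\Lambda$ by the $d$ elements
$a_i^{1/p^j}\otimes1-1\otimes a_i^{1/p^j}$. Each of these quotients has a Koszul
resolution, so $\Lambda'$ has flat dimension at most $d$ over $\Lambda$. Since
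$k/k_0$ is separable algebraic, $\Lambda'$ is ind-\'etale over the field $k_0$,
and all $\Lambda'$-modules are flat. Thus $k$ has flat dimension at most $d$
over $\Lambda$. Finally, $\Lambda$ is countable, so the $d$th syzygy of $k$ in a
resolution by countable free modules is flat and countably presented. Such a
module has projective dimension at most one \cite{Lzd}.
\end{proof}

We now realize this algebra topologically. Call a $K(n)$-local $A$-module $N$
\emph{even} if $\ov N$ is concentrated in even degrees. A \emph{free} module
over $A$ or $B$ will mean the $K(n)$-localization of a wedge of even suspensions
of that ring. The first part of the next lemma is well known; compare
\cite[\S8]{HS}.

\begin{lem}\label{even}
If $N$ is an even $A$-module, then $\pi_*N$ is concentrated in even degrees,
$\ov N=\pi_*N/I_n$, and $N$ is free. If $N$ is an even $B$-module and $\ov N$ is
projective over $\ov B$, then $N$ is a retract of a free $B$-module.
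\end{lem}

\begin{proof}
Put $N_i=N/(v_0,\ldots,v_{i-1})$. Suppose that $i<n$ and $N_{i+1}$ has no odd
homotopy. Then $v_i$ acts injectively on the even homotopy of $N_i$ and
surjectively on the odd homotopy. Since $N_i$ is local and $v_i^{-1}A$ is
acyclic, the inverse limit of $\pi_*N_i$ under multiplication by $v_i$ is zero.
So $N_i$ has no odd homotopy, and $\pi_*N_{i+1}=\pi_*N_i/v_i$. Descending
induction on $i$ gives the first two claims. Lifting a $\kappa$-basis of $\ov N$
gives an equivalence from a free module to $N$.

For the last claim, the Eilenberg swindle provides a free $B$-module $P$ such
that $\ov N\oplus\ov P$ is free over $\ov B$. Lifting a basis shows that
$N\vee P$ is free.
\end{proof}

Put $\Omega_0=\Omega$. Inductively choose a free $B$-module $P_j$ and a map
$P_j\to\Omega_j$ that is onto on $\ov{(-)}$, and form the cofibre sequence of
$B$-modules
\begin{equation}\label{tower}
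\Omega_{j+1}\to P_j\to\Omega_j\xrightarrow{\ \partial_j\ }\Sigma\Omega_{j+1}.
\end{equation}
All $\Omega_j$ are even, and $\ov P_\bullet$ is a free resolution of $\ov\Omega$
with syzygies $\ov\Omega_j$. By Lemma \ref{even}, $\Omega_j$ is free over $A$
and $\Sigma\Omega_{j+1}$ has no even homotopy. Hence \emph{each $\partial_j$ is
null as a map of spectra}. In particular $P_\bullet$ is a split resolution of
$\Omega$.

When $d=0$, the idempotents $\bar e_j$ lift uniquely to orthogonal idempotents
$e_j\in B_0$, by completeness. We fix this notation.

\begin{prop}\label{vanish}
Let $M$ be a $K(n)$-local homotopy $A$-bimodule.
\begin{enumerate}
\item[(i)] $D^s(A,M)=0$ for $s>d$.
\item[(ii)] If $d=0$, then $\Omega\simeq\bigvee_je_jB$ in $\C$, and
$D^0(A,M)\cong\prod_je_j\pi_0M$.
\item[(iii)] Suppose that for each $x\in\pi_*M$ the two maps
$\Sigma^{|x|}A\to M$ given by the left and right actions on $x$ are homotopic.
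Then $D^s(A,M)=0$ for all $s\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $d$ be finite. By Proposition \ref{dim}(iii) and Lemma \ref{even},
$\Omega_d$ is a retract of a free $B$-module. So
$0\to\Omega_d\to P_{d-1}\to\cdots\to P_0$ is a split resolution of $\Omega$, and
\eqref{res} applies.

(ii) The element $\mu(e_j)$ is an idempotent in the maximal ideal of $A_0$, so
it is zero. Hence the summand $e_jB$ of $B$ lifts to $\Omega$. The resulting map
$\bigvee_je_jB\to\Omega$ is an equivalence by Proposition \ref{dim}(i). Now
apply \eqref{res} to the resolution of $\Omega$ by itself.

(iii) By hypothesis, the bimodule map $\Sigma^{|x|}B\to M$ determined by $x$ is
the composite of $\mu$ with the left module map $\Sigma^{|x|}A\to M$ determined
by $x$. Put $G_j=A\wedge_BP_j$. It follows that composition with $P_j\to G_j$
identifies the homotopy left module maps $G_j\to M$ with the homotopy bimodule
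maps $P_j\to M$. This identification respects the differentials. So it suffices
to show that $G_\bullet$ is contractible as a complex in the homotopy category
of $A$-modules.

The $G_j$ are free over $A$, and
$\ov G_\bullet=\kappa\otimes_{\ov B}\ov P_\bullet$ is exact by Proposition
\ref{dim}(ii). Thus $G_1\to G_0$ is onto on $\ov{(-)}$, and its fibre $Z_1$ is
even. By Lemma \ref{even} and parity, $G_1\simeq G_0\vee Z_1$ with $Z_1$ free.
The differential $G_2\to G_1$ factors uniquely through the summand $Z_1$, by a
map that is again onto on $\ov{(-)}$. Continuing in this way splits the whole
complex.
\end{proof}

\section{Topological derivations and $K(n)$-locality}

In this section smash products are not localized. Our aim is to show that
$K(n)$-locality is forced by the vanishing of topological derivations. For an
$A$-bimodule $M$ these form the spectrum
$\Der(A,M)=F_{A\wedge A}(\Omega_A,M)$, which fits in a fibre sequence of
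$A\wedge A$-modules
\begin{equation}\label{der}
F_{A\wedge A}(A,M)\to M\to\Der(A,M).
\end{equation}

Let $Q$ be the cofibre of the unit $A\to THH(A)=A\wedge_{A\wedge A}A$. For a
homogeneous prime $\fp$ of $A_*$, let $K(\fp)$ be the quotient of the
localization $A_\fp$ by a regular sequence of homogeneous generators of its
maximal ideal. Its homotopy is the graded residue field at $\fp$. The
\emph{support} of an $A$-module $N$ is the set of $\fp$ with
$K(\fp)\wedge_AN\not\simeq0$.

\begin{prop}\label{support}
The support of $Q$ contains every homogeneous prime $\fp\neq I_n$.
\end{prop}

\begin{proof}
Write $F_*=\pi_*K(\fp)$ and $\Phi=F_*\otimes_{A_*}A_*A$. The ring $\Phi$ is
augmented over $F_*$. We first show that $\Tor^\Phi(F_*,F_*)$ is an exterior
algebra on a nonzero module $\Tor_1$. All rings involved are evenly graded, so
for this purpose we may forget the gradings.

Let $h<n$ be the least integer with $v_h\notin\fp$, and put
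$H_*=v_h^{-1}A_*/I_h$. Put $P=\Q$ if $h=0$ and $P=\Fp[v_h^{\pm1}]$ otherwise.
Then $\Phi$ is ind-\'etale over $F_*\otimes_PH_*$. For $h=0$ the two rings are
equal, and for $h>0$ this is Lemma \ref{coop}. Since $F_*$ is flat over the
graded field $P$, the cotangent complexes satisfy
\[
\mathbb L_{\Phi/F_*}\simeq\Phi\otimes^{\mathbb L}_{H_*}\mathbb L_{H_*/P}.
\]
The ring $H_*$ is Noetherian and regular. By Popescu's theorem \cite{Pop} it is
a filtered colimit of smooth algebras over its prime field. So its cotangent
complex over the prime field is a flat module in degree zero. For $h>0$ the
derivation $\partial/\partial v_h$ shows that $dv_h$ spans a free summand of
this module. In all cases, therefore, $\mathbb L_{H_*/P}$ is the flat module
$\Omega^1_{H_*/P}$ in degree zero. Because $h<n$, the derivation
$\partial/\partial w$ is $P$-linear, so $dw$ spans a free summand of
$\Omega^1_{H_*/P}$.

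The transitivity triangle for $F_*\to\Phi\to F_*$ now shows that
$\mathbb L_{F_*/\Phi}$ is the nonzero flat module
$F_*\otimes_{H_*}\Omega^1_{H_*/P}$ placed in degree one. Quillen proved that if
the cotangent complex of a surjection of rings is a flat module in degree one,
then the Tor algebra is the exterior algebra on that module \cite[\S6]{Qui}.
This gives our claim.

Filter $THH(A)$ by the skeleta of the cyclic bar construction. As $A_*A$ is flat
over $A_*$, we obtain spectral sequences
\[
{}'E^2=\Tor^{A_*A}(A_*,A_*)\Rightarrow\pi_*THH(A),\qquad
E^2=\Tor^\Phi(F_*,F_*)\Rightarrow\pi_*\bigl(K(\fp)\wedge_ATHH(A)\bigr).
\]
The cyclic bar construction is a simplicial commutative $A$-algebra. So the
first spectral sequence is multiplicative and the second is a module over it,
with pairings given by the shuffle product. No multiplication on $K(\fp)$ is
needed for this. We have $E^2_1=F_*\otimes_{A_*}{}'E^2_1$. By the claim, $E^2$
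is spanned by products of classes in ${}'E^2_1$ with classes in $E^2_0$. All
these factors are infinite cycles for reasons of filtration. Hence
$E^2=E^\infty$, and in particular $E^\infty_1\neq0$. The unit $A\to THH(A)$ is
the inclusion of the zero skeleton, so $K(\fp)\wedge_AQ\not\simeq0$.
\end{proof}

\begin{prop}\label{necessary}
Let $M$ be any $A$-bimodule with $\Der(A,M)\simeq0$. Then $M$ is $K(n)$-local,
and it is the restriction of an $A$-module along the multiplication
$A\wedge A\to A$.
\end{prop}

\begin{proof}
The bimodule $F_{A\wedge A}(A,M)$ is the restriction of an $A$-module $M'$. By
\eqref{der} it is equivalent to $M$, which proves the second assertion. The
first map in \eqref{der} now becomes the restriction map
\[
F_A(THH(A),M')\to F_A(A,M').
\]
It is an equivalence, so $F_A(Q,M')\simeq0$.

The modules $N$ with $F_A(N,M')\simeq0$ form a localizing subcategory. Since
$A_*$ is even, Noetherian and regular, \cite[Theorem 1.3]{DS} says that every
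localizing subcategory of $A$-modules consists of all modules supported in some
fixed set of homogeneous primes. By Proposition \ref{support}, the set belonging
to our subcategory contains every prime other than $I_n$. So the subcategory
contains every $K(n)$-acyclic module. In particular, if $X$ is a $K(n)$-acyclic
spectrum then $F(X,M')\simeq F_A(A\wedge X,M')\simeq0$.
\end{proof}

\section{The homotopy groups of the mapping spaces}

We now assemble the results of the previous sections. If $R$ is $K(n)$-local,
then any $f\in\Mult(A,R)$ makes $R$ a homotopy $B$-module. So the idempotents
$e_j$, defined when $d=0$, act on $R_*$.

\begin{theorem}\label{algebraic}
Suppose that $k$ is algebraic over $\Fp$; for instance, let $A=\EL$. For every
$K(n)$-local $S$-algebra $R$ the map
\[
c\colon\pi_0\Falg(A,R)\to\Mult(A,R)
\]
is a bijection. For $f\in\Mult(A,R)$ and $t\geq1$,
\[
\pi_t\Falg(A,R)_f\cong\prod_{j\geq1}e_jR_t .
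\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{vanish}(i) and (ii) to $M=\Sigma^{-t}R$, and then
Proposition \ref{obstr}(ii).
\end{proof}

\begin{cor}
Suppose that $k$ is algebraic over $\Fp$.
\begin{enumerate}
\item[(i)] Every homotopy $A$-module structure on a $K(n)$-local spectrum $M$
comes from a strict $A$-module structure, which is unique up to equivalence.
\item[(ii)] Let $R\to A$ be an $S$-algebra map with $R$ being $K(n)$-local.
Every homotopy multiplicative section of it comes from an $S$-algebra section.
\end{enumerate}
\end{cor}

\begin{proof}
For (i) apply the theorem to the $K(n)$-local $S$-algebra $F(M,M)$. For (ii)
lift the section to an $S$-algebra map. Its composite with $R\to A$ is homotopic
to the identity as an $S$-algebra map, by the theorem with target $A$.
\end{proof}

For larger residue fields, uniqueness fails first and existence second.

\begin{theorem}\label{trich}
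Let $d$ be the transcendence degree of $k$ over $\Fp$.
\begin{enumerate}
\item[(i)] The map $c$ is injective for every $K(n)$-local $S$-algebra $R$ if
and only if $d=0$.
\item[(ii)] The map $c$ is surjective for every $K(n)$-local $S$-algebra $R$ if
and only if $d\leq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Injectivity for $d=0$ is part of Theorem \ref{algebraic}. If $d\leq1$, then
$D^{t+1}(A,\Sigma^{-t}R)=0$ for $t\geq1$ by Proposition \ref{vanish}(i), so $c$
is surjective by Proposition \ref{obstr}(i).

For the converses we work in the $K(n)$-local category and use \eqref{tower}. If
$\partial_j$ is null as a bimodule map, then $\Omega_j$ is a retract of $P_j$
and $\ov\Omega_j$ is projective. By Proposition \ref{dim}(iii), $\partial_j$ is
therefore not null when $j<d$. Recall that it is always null as a map of
spectra. For $d\geq1$, Lemma \ref{ghost}(i) with $\xi=\partial_0$ shows that $c$
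is not injective for $R=A\vee\Sigma\Omega_1$.

For $d\geq2$ take
$\xi=(\Sigma\partial_1)\partial_0\colon\Omega\to\Sigma^2\Omega_2$. If $\xi$ were
null, then $\Sigma\partial_1$ would factor through the cofibre $\Sigma P_0$ of
$\partial_0$. Every bimodule map $\Sigma P_0\to\Sigma^2\Omega_2$ is null, since
$\Omega_2$ has no odd homotopy. So $\partial_1$ would be null, which it is not.
By Lemma \ref{ghost}(ii), $c$ is not surjective for $R=A_\xi$.
\end{proof}

\begin{rem}
Locality cannot be dropped from Theorem \ref{algebraic}, even for finite $k$.
Form \eqref{tower} for the rationalization $A_\Q$ in the category of rational
spectra, with $\pi_*$ in place of $\ov{(-)}$. The maps $\partial_j$ vanish on
homotopy, so they are null as maps of spectra. The ring
$\pi_*(A_\Q\wedge A_\Q)$ is flat over $\Q_p\otimes_\Q\Q_p$, and $\Q_p$ has
infinite transcendence degree over $\Q$. The Koszul argument in the proof of
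Proposition \ref{dim} then shows that $\pi_*\Omega_{A_\Q}$ has infinite flat
dimension. The proof just given produces a rational target for which $c$ is not
injective, and another for which it is not surjective.
\end{rem}

It remains to decide when the mapping space is discrete.

\begin{defi}
A map $f\in\Mult(A,R)$ is \emph{central} if the left and right actions of $A$ on
$R$ through $f$ are homotopic as maps $A\wedge R\to R$. We say that $f$
\emph{commutes with $R_*$} if $f\cdot x=x\cdot f$ in $R^*A$ for every
$x\in R_*$.
\end{defi}

Here is our main theorem. There is no restriction on $k$, and none on $R$.

\begin{theorem}\label{main}
Let $R$ be any $S$-algebra and let $f\in\Mult(A,R)$. The following are
equivalent.
\begin{enumerate}
\item The space of lifts $\Falg(A,R)_f$ is contractible.
\item The map $f$ has a lift $\tilde f$ such that
$\pi_t(\Falg(A,R),\tilde f)=0$ for $|w|$ consecutive positive values of $t$.
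\item $R$ is $K(n)$-local and $f$ is central.
\item $R$ is $K(n)$-local and $f$ commutes with $R_*$.
\end{enumerate}
Consequently, the generalized Hopkins--Miller theorem holds for $R$ if and only
if either $\Mult(A,R)$ is empty, or $R$ is $K(n)$-local and every multiplicative
map $A\to R$ is central.
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (3) implies (4).

Assume (2), and make $R$ an $A$-bimodule through $\tilde f$. By
\cite[Theorem 4.3]{Laz2}, the loop space of $\Falg(A,R)$ at $\tilde f$ is
equivalent to $\Omega^\infty\Sigma^{-1}\Der(A,R)$. Thus $\pi_t\Der(A,R)=0$ for
$|w|$ consecutive values of $t$. The spectrum $\Der(A,R)$ is an
$A\wedge A$-module, so its homotopy is $|w|$-periodic, and it is contractible.
By Proposition \ref{necessary}, $R$ is $K(n)$-local and its bimodule structure
is restricted along $A\wedge A\to A$. The two actions of $A$ therefore agree up
to homotopy, which is (3).

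Assume (4). Proposition \ref{vanish}(iii) gives $D^s(A,\Sigma^{-t}R)=0$ for all
$s$ and $t$. Proposition \ref{obstr}(ii) then gives (1).

The last assertion follows, because the generalized Hopkins--Miller theorem says
precisely that (1) holds for every $f$.
\end{proof}

For homotopy commutative $R$ and $A=E(k,\Gamma)$, the implication from (3) to
(1) is the result of Ramzi quoted in the introduction.

For $MU$-algebras, centrality becomes a condition on the coefficient ring. A map
$f\colon A\to R$ to an $MU$-algebra extends to an $MU$-module map
$MU\wedge A\to R$. We write $f_*\colon MU_*A\to R_*$ for the induced map on
homotopy.

\begin{cor}\label{MU}
Let $R$ be a $K(n)$-local $MU$-algebra. The generalized Hopkins--Miller theorem
holds for $R$ if and only if $f_*(MU_*A)$ lies in the centre of $R_*$ for every
$f\in\Mult(A,R)$. In particular, it holds whenever $R_*$ is graded commutative.
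\end{cor}

\begin{proof}
Put $C_*=v_n^{-1}MU_{(p)*}/I_n$. By Lemma \ref{coop} with $h=n$, the module
\[
C_*\otimes_{MU_*}MU_*A\cong C_*\otimes_{BP_*}BP_*A
\]
is free over $C_*\otimes_P\kappa$, and hence over $C_*$. After multiplying by
powers of $v_n$, a homogeneous basis lifts to $MU_*A$. The lifts define a map to
$MU\wedge A$ from a wedge of suspensions of $MU_{(p)}$. As $MU_*A$ is flat over
$MU_*$, this map becomes an equivalence after killing $I_n$ and inverting $v_n$.
So it is a $K(n)$-equivalence. Since $R$ is $K(n)$-local, it follows that an
$MU$-module map from a suspension of $MU\wedge A$ to $R$ is null whenever it
vanishes on homotopy groups.

For $x\in R_*$, left and right multiplication by $x$ are $MU$-module maps
$\Sigma^{|x|}R\to R$. The $MU$-linear extension of $f\cdot x-x\cdot f$ therefore
acts on homotopy by $y\mapsto f_*(y)x-xf_*(y)$. Hence $f$ commutes with $R_*$ if
and only if $f_*$ has central image, and Theorem \ref{main} applies. The last
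assertion holds because $MU_*A$ is concentrated in even degrees.
\end{proof}

The condition in this corollary can fail. Recall from \cite[Corollary 4.3]{Laz}
that $\EL$ is an $MU$-algebra. So is the matrix algebra
$M_2(\EL)=\EL\wedge F(S\vee S,S\vee S)$.

\begin{prop}\label{matrix}
Let $A=\EL$ and $R=M_2(A)$. The space $\Falg(A,R)$ has a component whose $t$th
homotopy group is $A_t\oplus A_t$ for all $t\geq1$. Thus the generalized
Hopkins--Miller theorem fails for the $KL(n)$-local $MU$-algebra $R$.
\end{prop}

\begin{proof}
Let $f_1$ be the identity of $A$. Let $f_2$ be the Adams operation
$\psi^{1+p}$, the multiplicative automorphism of $A$ that acts on $A_{2m}$ by
$(1+p)^m$. Take $f=\operatorname{diag}(f_1,f_2)\in\Mult(A,R)$. As a homotopy
bimodule, $R$ is the wedge of its four entries. The ring $B_*$ acts on the
homotopy $A_*$ of the $(a,b)$ entry through the ring map induced by
\[
\chi_{ab}=\mu\circ(f_a\wedge f_b)\colon B\to A .
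\]
Since $A_0$ is local, each $\chi_{ab}(e_j)$ is $0$ or $1$. By orthogonality it
is $1$ for at most one $j$.

If $a=b$, then $\chi_{ab}=f_a\mu$ kills every $e_j$. Suppose that $a\neq b$ and
that $\chi_{ab}$ kills every $e_j$. By Proposition \ref{vanish}(ii), $\chi_{ab}$
is then null on $\Omega$. So it kills $v_n\otimes1-1\otimes v_n$, which is
impossible because $f_1(v_n)\neq f_2(v_n)$. Hence exactly one $e_j$ acts as the
identity on each off-diagonal entry, and the others act as zero. Theorem
\ref{algebraic} now gives the stated homotopy groups.
\end{proof}

\begin{rem}
In \cite{Laz} Bousfield localization is also taken in the category of
$MU$-modules. The answer to Lazarev's question does not depend on which meaning
of `$KL(n)$-local' is intended. An $MU$-module that is local in that sense is
$K(n)$-local as a spectrum, so Theorem \ref{algebraic} and Corollary \ref{MU}
apply to it. On the other hand, $\EL$ is constructed there as such a
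localization, so $M_2(\EL)$ is local in both senses.
\end{rem}

\end{document}
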